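\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\overline\partial_b}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathscr S}
\newcommand{\tW}{\mathsf t_W}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Szeg\H{o} projections in arbitrary codimension]{On the singularities of the Szeg\H{o} projections on CR manifolds of arbitrary codimension}
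\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an abstract CR manifold of any codimension, compact or not, and let $\lambda>0$. We prove that the spectral projection of the Kohn Laplacian onto the $(0,q)$-forms of energy at most $\lambda$ has a full expansion of Boutet de Monvel--Sj\"ostrand type near a characteristic covector if and only if the Levi form at that covector is non-degenerate with $q$ negative eigenvalues. In codimension one the sufficiency is a theorem of Hsiao and Marinescu. We also give a necessary and sufficient condition for the same expansion to hold for the Szeg\H{o} projection, that is, for $\lambda=0$. As an application, the Szeg\H{o} kernel of every compact CR submanifold of $\C^N$ has this expansion on an open cone lying over a dense part of the Shilov boundary. No closed range, pseudoconvexity or symmetry is assumed. For boundaries of strictly star-shaped domains we determine exactly where the expansion holds.
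\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $(X,T^{1,0}X)$ be a CR manifold of dimension $m=2n+d$, where $n\geq1$ is the rank of $T^{1,0}X$ and $d\geq1$ is the codimension. We fix a Hermitian metric on $T^{1,0}X$ and a smooth positive density $v_X$. They determine the Gaffney extension $\Box_b^{(q)}$ of the Kohn Laplacian on $(0,q)$-forms. For $\lambda\geq0$ we denote by $\Pi^{(q)}_{\leq\lambda}$ its spectral projection for the interval $[0,\lambda]$. Thus $\Pi^{(q)}:=\Pi^{(q)}_{\leq0}$ is the Szeg\H{o} projection.

Consider first $d=1$. On the boundary of a strictly pseudoconvex domain, $\Pi^{(0)}$ is a Fourier integral operator with complex phase, by the theorem of Boutet de Monvel and Sj\"ostrand \cite{BS}. Hsiao \cite{H10} extended this to forms on compact Levi non-degenerate manifolds on which $\Box^{(q)}_b$ has closed range. Hsiao and Marinescu \cite[Theorem 1.5]{HM} then removed all global hypotheses for $\lambda>0$. They proved that on any relatively compact open set where the Levi form is non-degenerate of signature $(n_-,n_+)$, the operator $\Pi^{(q)}_{\leq\lambda}$ is a complex Fourier integral operator if $q\in\{n_-,n_+\}$ and is smoothing otherwise. For $\lambda=0$ they gave a sufficient condition, a local closed range estimate \cite[Theorem 1.9]{HM}. Points of finite type in dimension three were later treated by Hsiao and Savale \cite{HS} under a closed range hypothesis.

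Much less is known when $d\geq2$. The general theory of operators with symplectic double characteristics \cite{B74,Sj,BG} supplies microlocal parametrices and approximate projections of Hermite type. Hsiao's expansion \cite{H18} for high powers of a CR line bundle over a hypersurface can be viewed as a result in codimension two with a circle action. Embedding theorems in the presence of a group action are proved in \cite{FHH}. Very recently Hsiao and Yang \cite{HY} considered sections of high powers of a CR line bundle in any codimension. They showed that the rescaled spectral kernels converge to a model kernel in the sense of distributions, and they obtained smooth convergence for partial Szeg\H{o} kernels when there is a transversal $\R^d$-action. These limits identify the leading term. Two questions remain.

\begin{que}\label{q1}
Is $\Pi^{(q)}_{\leq\lambda}$, $\lambda>0$, a complex Fourier integral operator in arbitrary codimension, and at exactly which covectors?
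\end{que}

\begin{que}\label{q2}
Exactly when may one take $\lambda=0$ (compare \cite[Question 1.3]{HM})? What can be said for an arbitrary compact CR submanifold of $\C^N$?
\end{que}

Let $HX=\re(T^{1,0}X\oplus T^{0,1}X)$, and let $\Sigma\subset T^*X\setminus0$ be its annihilator with the zero section removed. The Levi form at $\xi\in\Sigma$ is
\[
\mathcal L_\xi(L,\ol{L'})=i\langle\xi,[L,\ol{L'}]\rangle,\qquad L,L'\in C^\infty(X,T^{1,0}X).
\]
Let $\Sigma_{\deg}$ be the set where $\mathcal L_\xi$ is degenerate. Let $\Sigma_q$ be the open cone where it is non-degenerate with exactly $q$ negative eigenvalues. If $d\geq2$, the fibers of $\Sigma$ are connected, and $\mathcal L_{-\xi}=-\mathcal L_\xi$. Hence every fiber that meets some $\Sigma_q$ with $q\neq n/2$ also meets $\Sigma_{\deg}$. One must therefore localize in $T^*X$, and not only in $X$.

By a \emph{cut-off} we mean a classical pseudodifferential operator $A$ of order $0$ with compactly supported kernel. Its microsupport is denoted by $\WF'(A)$. We write $P\equiv P'$ \emph{near} $\xi_0$ if $A'(P-P')A$ is smoothing for all cut-offs $A,A'$ microsupported in some fixed conic neighbourhood of $\xi_0$ in $T^*X\setminus0$. Given a local frame $\omega_1,\dots,\omega_d$ of the annihilator of $HX$, we put $\omega(x,\theta)=\sum_\alpha\theta_\alpha\omega_\alpha(x)$.

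\begin{defn}\label{d-type}
A smooth function $\varphi(x,y,\theta)$, defined in a conic neighbourhood of $(x_0,x_0,\theta_0)$ and homogeneous of degree one in $\theta$, is an \emph{admissible phase} if, for some $c>0$,
\[
\varphi(y,y,\theta)=0,\qquad d_x\varphi(y,y,\theta)=\omega(y,\theta),\qquad \im\varphi(x,y,\theta)\geq c|\theta||x-y|^2 .
\]
An operator $P$ is \emph{of Szeg\H{o} type at} $\xi_0=\omega(x_0,\theta_0)$ if $P\equiv S$ near $\xi_0$, where
\begin{equation}\label{e-fio}
S(x,y)=\int_{\R^d}e^{i\varphi(x,y,\theta)}s(x,y,\theta)\,d\theta,\qquad s\sim\sum_{j\geq0}s_j .
\end{equation}
Here $\varphi$ is admissible, $s$ is a classical matrix valued symbol, $s_j$ is homogeneous of degree $n-j$ in $\theta$, and $s_0(x_0,x_0,\theta_0)\neq0$.
\end{defn}

A change of the frame $\omega_\alpha$ amounts to a change of the variable $\theta$. We give $HX$ the metric for which $L+\ol L$ has length $\sqrt2\,|L|$. Let $v_\omega$ be the density that takes the value $1$ on an orthonormal basis of $HX$ completed by vectors dual to the $\omega_\alpha$. For $\xi\in\Sigma_q$, take an orthonormal eigenbasis $L_1,\dots,L_n$ of $\mathcal L_\xi$ whose first $q$ eigenvalues are negative, and let $\ol\ell_j$ be the basis dual to $\ol L_j$. We denote by $\tau_\xi$ the orthogonal projection onto $\C\,\ol\ell_1\wedge\dots\wedge\ol\ell_q$.

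Our first result answers Question \ref{q1}.

\begin{thm}\label{t-main}
Let $X$ be any CR manifold, let $0\leq q\leq n$ and let $\lambda>0$.
\begin{enumerate}
\item[(i)] $\Pi^{(q)}_{\leq\lambda}$ is of Szeg\H{o} type at $\xi_0=\omega(x_0,\theta_0)\in\Sigma$ if and only if $\xi_0\in\Sigma_q$. In that case $\varphi$ and $s$ can be chosen independent of $\lambda$ and depending only on the CR structure, the metric and the density near $x_0$. For $(x,\theta)$ near $(x_0,\theta_0)$ and $\xi=\omega(x,\theta)$, this symbol satisfies
\begin{equation}\label{e-lead}
s_0(x,x,\theta)=(2\pi)^{-n-d}\,|\det\mathcal L_\xi|\,\frac{v_\omega(x)}{v_X(x)}\,\tau_\xi .
\end{equation}
\item[(ii)] Let $A,A'$ be cut-offs whose microsupports do not meet $\Sigma_{\deg}$. Then $A'(\Pi^{(q)}_{\leq\lambda}-\Pi^{(q)}_{\leq\lambda'})A$ is smoothing for every $\lambda'>0$. If moreover $\WF'(A)\cap\WF'(A')\cap\Sigma_q=\emptyset$, then $A'\Pi^{(q)}_{\leq\lambda}A$ is smoothing.
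\end{enumerate}
\end{thm}

For $d=1$ the two half-lines $\pm\theta>0$ give the two integrals in \cite[Theorem 1.5]{HM}. Our Levi form is twice the one used there, and our $n$ is their $n-1$.

\begin{cor}\label{c-compact}
Assume that $X$ is compact and $\Sigma_{\deg}=\emptyset$. Then the spectrum of $\Box_b^{(q)}$ in $(0,\infty)$ consists of isolated eigenvalues of finite multiplicity with smooth eigenforms. If also $d\geq2$, then $n$ is even and the Szeg\H{o} projection $\Pi^{(n/2)}$ is of Szeg\H{o} type at every point of $\Sigma$.
\end{cor}

We turn to Question \ref{q2}. Let $D=\db+\db^*$, with domain $\Dom\db\cap\Dom\db^*$, where $\db$ is the maximal extension. This operator is self-adjoint and $D^2=\Box_b$. We use the same letter for the differential operator acting on distributions.

\begin{thm}\label{t-zero}
For an open cone $\Gamma\subset\Sigma_q$ the following conditions are equivalent.
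\begin{enumerate}
\item[(a)] $\Pi^{(q)}\equiv\Pi^{(q)}_{\leq1}$ near every point of $\Gamma$. In other words, the expansion of Theorem \ref{t-main} holds on $\Gamma$ for $\lambda=0$.
\item[(b)] If $u$ is a compactly supported distributional $(0,q)$-form such that $\WF(u)\subset\Gamma$ and $Du$ is smooth, then $Du=Dv$ for some $v\in\Dom D\subset L^2$.
\end{enumerate}
\end{thm}

Condition (b) contains no estimate. For $q=0$ it says that each such $u$ differs from a global CR distribution by an $L^2$ function. On a compact manifold it is then independent of the metric and of the density. Remark \ref{r-closed} compares it with the local closed range condition of \cite{HM}.

Now let $X$ be a compact CR submanifold of $\C^N$. We call $\xi\in T_x^*X$ a \emph{peak covector} if $\xi=df(x)$ for a smooth CR function $f$ on $X$ such that, for some $c>0$,
\begin{equation}\label{e-peak}
f(x)=0,\qquad \im f(z)\geq c|z-x|^2\quad\text{for all }z\in X .
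\end{equation}
Let $\Sigma_{\rm pk}$ be the set of peak covectors.

\begin{thm}\label{t-peak}
Let $X$ be a compact CR submanifold of $\C^N$, of any codimension. Then $\Sigma_{\rm pk}$ is a non-empty open cone in $\Sigma_0$ with convex fibers. Its projection to $X$ is an open set whose closure is the Shilov boundary of the algebra of smooth CR functions. Near every point of $\Sigma_{\rm pk}$ we have $\Pi^{(0)}\equiv\Pi^{(0)}_{\leq1}$. In particular the Szeg\H{o} kernel has the expansion \eqref{e-fio}, \eqref{e-lead} there.
\end{thm}

For example, let $X$ be a generic intersection of the boundaries of $d$ strongly convex domains. Each domain provides a peak covector at each point of $X$, with $f$ affine. The expansion then holds on the whole cone spanned by these $d$ covectors.

For the following class of hypersurfaces, Theorem \ref{t-peak} gives the exact answer.

\begin{thm}\label{t-star}
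Let $\Omega\Subset\C^N$, $N\geq2$, be star-shaped with respect to $0$, with smooth boundary $X$ transversal to the radial vector field. Let $\widehat X$ be the polynomial hull of $X$ and put $X_*=X\cap\partial\widehat X$. Then $\Pi^{(0)}$ is smoothing on $X\setminus X_*$. For $\xi\in\Sigma_0\cap T^*_xX$,
\[
\Pi^{(0)}\text{ is of Szeg\H{o} type at }\xi
\iff \xi\in\Sigma_{\rm pk}
\iff x\text{ is an interior point of }X_*\text{ in }X .
\]
\end{thm}

If such an $\Omega$ has a strictly pseudoconcave boundary point, then $\Pi^{(0)}$ is smoothing near that point while $\Pi^{(0)}_{\leq\lambda}$, $\lambda>0$, is not. So Theorem \ref{t-main} fails at $\lambda=0$ without a further condition, and Theorem \ref{t-peak} covers manifolds on which $\Box_b^{(0)}$ does not have closed range. Theorem \ref{t-star} is an analogue, without circle action, of Berman's results on Bergman kernels and equilibrium measures \cite{Be}. Non-pseudoconvex tube models were studied in \cite{GH}. For a general embedded $X$ we do not decide whether $\Sigma_{\rm pk}$ is the largest cone satisfying the conditions of Theorem \ref{t-zero}.

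The proofs do not use the results of \cite{BS,H10,HM}. We construct Gaussian wave packets $e_\rho$, $\rho\in\Sigma_q$, that are harmonic up to a rapidly decreasing error, and we write the approximate projection as a superposition of rank one operators $(\,\cdot\,|e_\rho)e_\rho$. A true projection onto forms of bounded energy agrees with this superposition exactly when its range almost contains the packets. Wave packet representations of operators go back to C\'ordoba and Fefferman \cite{CF}, and the harmonic oscillator model is that of \cite{B74,BG}. The idea of removing the obstructions in the transport equations by means of the degrees $q\pm1$ is taken from \cite{BeS,H10}.

The paper is organized as follows. Section \ref{s-pre} introduces the scaling and the model operator. In Section \ref{s-app} we construct the packets and the approximate Szeg\H{o} kernel. Section \ref{s-spec} contains the proofs of Theorem \ref{t-main} and Corollary \ref{c-compact}. Theorem \ref{t-zero} is proved in Section \ref{s-zero}, and Theorems \ref{t-peak} and \ref{t-star} in Section \ref{s-emb}. The proof of one technical lemma is given in Section \ref{s-tech}.

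\section{Preliminaries}\label{s-pre}

\subsection{Standard notations}
We write $(\,\cdot\,|\,\cdot\,)$ and $\norm{\cdot}$ for the $L^2$ product and norm, and $\norm{\cdot}_s$ for Sobolev norms on compact sets. If $A$ is a cut-off, we call an operator $RA$ \emph{regularizing} if it is continuous from $H^{-s}_{\rm loc}$ to $L^2$ for every $s$. Equivalently, its adjoint maps $L^2$ continuously into $C_0^\infty$.

\begin{lem}\label{l-int}
Let $R$ be symmetric and let $A,A'$ be cut-offs. If $A'RA$ and its adjoint are regularizing, then $A'RA$ is smoothing.
\end{lem}

\begin{proof}
The operator is bounded from $H^{-2s}$ to $L^2$ and from $L^2$ to $H^{2s}$. By interpolation it is bounded from $H^{-s}$ to $H^s$, for every $s$.
\end{proof}

We shall use the wave packet description of the wave front set \cite[Theorem 3.22]{Fo}. For $u\in\mathscr E'(\R^m)$, one has $(x_0,\xi_0)\notin\WF(u)$ if and only if
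\begin{equation}\label{e-wf}
\int u(x)\,e^{-it\langle\xi,x-y\rangle-t|x-y|^2}dx=O(t^{-\infty}),\qquad t\to\infty,
\end{equation}
uniformly for $(y,\xi)$ near $(x_0,\xi_0)$.

\subsection{Set up and terminology}
Near a given point we choose coordinates $x=(x',x'')\in U\subset\R^{2n}\times\R^d$ such that $v_X=dx$ and the $x''$-directions are transversal to $HX$. We let $\omega(x,\theta)$ be the covector $(\xi',\xi'')$ that annihilates $H_xX$ and has $\xi''=\theta$. We identify $\rho=(y,\theta)$ with $\omega(\rho)\in\Sigma$. An orthonormal frame identifies forms with functions taking values in $\Lambda=\bigoplus_r\Lambda^r$, $\Lambda^r=\Lambda^r\C^n$. Then
\[
D=\gamma(x,-i\partial_x)+\gamma_0(x),\qquad \gamma(x,\xi)^2=p(x,\xi)\,{\rm Id},
\]
where $\gamma$ is linear in $\xi$, and $p\geq0$ vanishes for $\xi\neq0$ exactly on $\Sigma$. In local computations we replace $D$ by $\kappa D\kappa$, where $\kappa\in C_0^\infty(U)$ is real and equal to $1$ on the region considered. Then $D$ acts on $\cS=\cS(\R^m,\Lambda)$.

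For $\rho=(y,\theta)$ with $|\theta|\geq1$ put $\eps=|\theta|^{-1/2}$, $\hat\theta=\theta/|\theta|$ and $\hat\rho=(y,\hat\theta)$. Define the unitary operator
\[
T_\rho f(x)=\eps^{-m/2}e^{i\langle\omega(\rho),x-y\rangle}f\Big(\frac{x-y}{\eps}\Big).
\]
The variable of $f$ is denoted by $Z$. All estimates are understood to be locally uniform in $\hat\rho$. A family of numbers is \emph{negligible} if it is $O(\eps^\infty)$. A family of forms is negligible if it is $O(\eps^\infty)$ in $C^\infty$.

If $f$ stays in a bounded subset of $\cS$, then $T_\rho f$ is concentrated at $y$ on the scale $\eps$, and its Fourier transform is concentrated at $\omega(\rho)$ on the scale $1/\eps$. Hence $AT_\rho f$ is negligible for $\rho\notin\WF'(A)$. Moreover, let $\sigma=(y_1,\theta_1)$, let $0<\delta<1$, and let $f,h$ be bounded in $\cS$. Then
\begin{equation}\label{e-far}
(T_\rho f|T_\sigma h)=O\big((|\theta|+|\theta_1|)^{-\infty}\big)\quad\text{if }\ |y-y_1|+\frac{|\theta-\theta_1|}{|\theta|}\geq\delta .
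\end{equation}
Indeed, if $|\theta-\theta_1|\geq\delta|\theta|/2$ we use Parseval's formula. Otherwise $|\theta|$ and $|\theta_1|$ are comparable and $|y-y_1|\geq\delta/2$.

The rescaled operator is
\begin{equation}\label{e-Drho}
D_\rho:=\eps T_\rho^{-1}DT_\rho=\eps^{-1}\gamma(y+\eps Z,\omega(\hat\rho))+\gamma(y+\eps Z,-i\partial_Z)+\eps\gamma_0(y+\eps Z).
\end{equation}
Since $\gamma(y,\omega(\hat\rho))=0$, Taylor's formula gives an expansion $D_\rho\sim\sum_{k\geq0}\eps^kD_k$, with remainders that are equicontinuous on $\cS$. The $D_k$ have polynomial coefficients depending smoothly on $\hat\rho$.

For $W=(Y,\Theta)\in\R^m\times\R^d$ we put
\[
\rho_W=(y+\eps Y,\ \theta+\Theta/\eps),\qquad \tW f(Z)=e^{i\langle\Xi,Z-Y\rangle}f(Z-Y),\qquad \Xi=\omega'(\hat\rho)W .
\]
Here $\omega'$ is the derivative of the map $\omega:U\times\R^d\to\R^m$, so $(Y,\Xi)$ runs through the tangent space $T_{\hat\rho}\Sigma$. Direct substitution shows that, for fixed $\hat\rho$ and $W$,
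\begin{equation}\label{e-trans}
e^{i\langle\omega(\hat\rho),Y\rangle/\eps}\,T_\rho^{-1}T_{\rho_W}\longrightarrow\tW\quad\text{strongly on $L^2$ as }\eps\to0 .
\end{equation}

\subsection{The model operator}
Fix $\hat\rho\in\Sigma$ and an orthonormal frame with $\mathcal L_{\hat\rho}(L_j,\ol L_k)=\mu_j\delta_{jk}$. Let $B_j$ be the limit of $\eps T_\rho^{-1}\ol L_jT_\rho$ as $\eps\to0$. It is a linear combination of the $Z_k$ and the $\partial_{Z_k}$, and its symbol is the linearization at $\hat\rho$ of the symbol of $\ol L_j$. The corresponding limit for $L_j$ is $-B_j^*$. For any vector field $V$, the operator $\eps^2T_\rho^{-1}VT_\rho$ tends to $i\langle\omega(\hat\rho),V\rangle$. Applying this to commutators, we get
\[
[B_j,B_k]=0,\qquad [B_j,B_k^*]=\mu_j\delta_{jk}.
\]
We have $D_0=\sum_j\big((\ol\ell_j\wedge)B_j+(\ol\ell_j\wedge)^*B_j^*\big)$. Therefore, for $J\subset\{1,\dots,n\}$,
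\begin{equation}\label{e-model}
D_0^2(f\ol\ell_J)=\Big(\sum_{j\notin J}B_j^*B_jf+\sum_{j\in J}B_jB_j^*f\Big)\ol\ell_J .
\end{equation}

Suppose now that $\hat\rho\in\Sigma_q$. Put $J_-=\{j:\mu_j<0\}$ and $\nu=\ol\ell_{J_-}$. Let $a_j=B_j^*$ for $j\in J_-$ and $a_j=B_j$ otherwise. Then \eqref{e-model} becomes
\begin{equation}\label{e-osc}
D_0^2=\sum_ja_j^*a_j+V_0,\qquad V_0\ol\ell_J=\sum_{j\in J\triangle J_-}|\mu_j|\ \ol\ell_J .
\end{equation}
We write $\Delta(\rho)=|\det\mathcal L_\rho|\,v_\omega(y)/v_X(y)$.

\begin{lem}\label{l-model}
Let $\hat\rho\in\Sigma_q$, and let $P_0$ be the orthogonal projection of $L^2(\R^m,\Lambda)$ onto $\Ker D_0$.
\begin{enumerate}
\item[(a)] The elements of $\Ker D_0$ take values in $\C\nu$. There are operators $N_0:\cS\to\cS$, equicontinuous for $\hat\rho$ in compact sets, with $D_0N_0+P_0=I$.
\item[(b)] If $g\in\Ker D_0$, then $\int(f|\tW g)\,\tW g\,dW=(2\pi)^{n+d}\Delta(\hat\rho)^{-1}\norm g^2P_0f$.
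\item[(c)] If $g,r\in\Ker D_0$, $g\neq0$, and $(r|\tW g)=(g|\tW r)$ for all $W$, then $r\in\R g$.
\end{enumerate}
\end{lem}

\begin{proof}
After normalization, the real and imaginary parts of the symbols of the $a_j$ are part of a linear symplectic coordinate system. So there is a metaplectic operator \cite[Chapter 4]{Fo} that transforms $a_j$ into $|\mu_j/2|^{1/2}(t_j+\partial_{t_j})$, in variables $(t,t')\in\R^n\times\R^{n+d}$. For $\hat\rho$ in a compact set the symplectic maps can be taken in a compact set. The metaplectic operators and their inverses are then equicontinuous on $\cS$. By \eqref{e-osc},
\[
\Ker D_0=e^{-|t|^2/2}\nu\otimes L^2(\R^{n+d}_{t'}).
\]
The expansion in Hermite functions shows that the partial inverse of $D_0^2$ is equicontinuous on $\cS$. Composing it with $D_0$ gives $N_0$. This proves (a).

The space $T_{\hat\rho}\Sigma$ is the real zero set of the symbols of the $a_j$. Hence the $\tW$ become, up to factors of modulus one, the phase space translations in $t'$. The symplectic form of $\Sigma$ is $\sum d\theta_\alpha\wedge\omega_\alpha+\sum\theta_\alpha d\omega_\alpha$, and its Liouville measure is $\Delta\,dy\,d\theta$. Thus (b) is the usual resolution of the identity by phase space translates of one vector \cite[Chapter 1]{Fo}.

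In (c), the operator $(\,\cdot\,|g)r-(\,\cdot\,|r)g$ on $\Ker D_0\simeq L^2(\R^{n+d})$ has zero trace against every phase space translation. So the Fourier transform of its Weyl symbol vanishes, and the operator is zero. This means that $r$ is a real multiple of $g$.
\end{proof}

\section{Approximate Szeg\H{o} kernels}\label{s-app}

In this section we work near a point $\rho_0\in\Sigma$. All constructions are local.

\begin{defn}
A \emph{family of packets} near $\rho_0$ is a family
\[
e_\rho(x)=|\theta|^{m/4}e^{i\Phi(x,y,\theta)}b(x,y,\theta),
\]
where $\rho=(y,\theta)$ lies in a conic neighbourhood of $\rho_0$ and $|\theta|\geq1$. Here $\Phi$ is an admissible phase, and $b$ is a classical $\Lambda^q$-valued symbol of order $0$ supported where $|x-y|$ is small. The family is \emph{almost harmonic} if $De_\rho$ is negligible and the leading term $b^0$ of $b$ does not vanish for $x=y$.
\end{defn}

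A \emph{regular family} is a smooth map $(\eps,\hat\rho)\mapsto f(\eps,\hat\rho)$ into a Schwartz space, defined for $\eps$ in a neighbourhood of $0$ in $\R$, such that $f(-\eps,\hat\rho)(-Z)=f(\eps,\hat\rho)(Z)$. Its $k$-th Taylor coefficient $f_k$ at $\eps=0$ then has parity $(-1)^k$. This symmetry will exclude half-integer powers of $|\theta|$ from the symbol.

Let $\psi\in C_0^\infty(\R^{m+d})$ be real, with small support, and equal to $1$ near $0$. For a family of packets put
\begin{gather*}
E_\eps(W)=\psi(\eps W)\,e^{i\langle\omega(\hat\rho),Y\rangle/\eps}\,T_\rho^{-1}e_{\rho_W},\\
K_\eps h=\int h(W)E_\eps(W)\,dW,\qquad K_\eps^*f(W)=(f|E_\eps(W)).
\end{gather*}
The following lemma is proved in Section \ref{s-tech}. It needs no hypothesis on the Levi form.

\begin{lem}\label{l-tech}
The family $g=T_\rho^{-1}e_\rho$ extends to a regular family. Its value at $\eps=0$ is $g_0=e^{i\Phi_2(Z)}b^0(y,y,\hat\theta)$, where $\Phi_2$ is the quadratic part of $\Phi(\,\cdot\,,\hat\rho)$ at $y$. The operators $K_\eps:\cS(\R^{m+d})\to\cS$ and $K_\eps^*:\cS\to\cS(\R^{m+d})$ extend to continuous operators that depend smoothly on $(\eps,\hat\rho)$ across $\eps=0$. They map regular families to regular families, and $E_0(W)=\tW g_0$.
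\end{lem}

For an almost harmonic family we have $g_0\neq0$ and $D_0g_0=0$.

\begin{thm}\label{t-packets}
Near every $\rho_0\in\Sigma_q$ there is an almost harmonic family of packets.
\end{thm}

\begin{proof}
The positive and negative subspaces of the Levi form depend smoothly on $\hat\rho$. So do the line $\C\nu$ and the linear span of the $a_j$. Choose a smooth unit vector $\nu$, and a smooth family of linear symplectic maps that take this span to the span of the $t_j+\partial_{t_j}$. Transporting the standard Gaussian, we obtain $G=e^{i\Phi_2}$ with $a_jG=0$ for all $j$. Here $\Phi_2$ is a quadratic form with $\im\Phi_2>0$, smooth in $\hat\rho$.

Let $\mathcal P_k$ be the space of polynomials in $Z$ of degree at most $k$ and of parity $(-1)^k$. Put
\[
\mathcal R_k=\mathcal P_{k+2}\,\nu+\mathcal P_k\otimes\Lambda^q,\qquad H=G^{-1}D_0^2G .
\]
The operators $G^{-1}a_jG$ are $n$ linearly independent constant vector fields, and $G^{-1}a_j^*G$ raises the degree by at most one. By \eqref{e-osc}, $H$ preserves $\mathcal R_k$. It is symmetric for the weight $|G|^2$. Its kernel in $\mathcal R_k$ consists of the elements of $\mathcal P_{k+2}\nu$ annihilated by these vector fields, so it has constant dimension. Consequently, if $r\in\mathcal R_k$ is smooth in $\hat\rho$ and $rG\perp\Ker D_0$, then $Hv=-r$ has a solution $v\in\mathcal R_k$ that is smooth in $\hat\rho$.

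We look for a formal series
\begin{equation}\label{e-ansatz}
g=G\exp\Big(i\sum_{k\geq1}\eps^k\Phi_{k+2}\Big)\,b,\qquad b=\nu+\sum_{k\geq1}\eps^kb_k,
\end{equation}
with $\Phi_{k+2}$ homogeneous of degree $k+2$ and $b_k\in\mathcal P_k\otimes\Lambda^q$. Suppose that a series of this form satisfies
\[
D_\rho^2g=\eps^krG+O(\eps^{k+1})
\]
for some $k\geq1$. For $k=1$ this holds with $g=G\nu$. We establish two properties of the polynomial $r$.

First, $rG\perp\Ker D_0$. The coefficients of $D_\rho g$ take values in $\Lambda^{q-1}\oplus\Lambda^{q+1}$, where $D_0$ is injective. If $\eps^lw$ is the first non-zero term of $D_\rho g$, then $\eps^lD_0w$ is the first non-zero term of $D_\rho^2g$. Hence
\begin{equation}\label{e-susy}
D_\rho g=O(\eps^k),\qquad rG\in D_0\cS .
\end{equation}

Second, $r\in\mathcal R_k$. Let $\Phi(x)=\langle\omega(\hat\rho),x-y\rangle+\sum_{l\geq2}\Phi_l(x-y)$. We have
\[
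\eps^2e^{-i\Phi/\eps^2}D^2e^{i\Phi/\eps^2}=\eps^{-2}p(x,d\Phi)+\mathcal T+\eps^2D^2,
\]
where $\mathcal T$ is a first order differential operator independent of $\eps$. Under the substitution $x=y+\eps Z$, the $\Lambda^q$-valued formal series in $x-y$ and $\eps^2$ correspond exactly to the series $\sum\eps^lv_l$ with $v_l\in\mathcal P_l\otimes\Lambda^q$. The operator $\mathcal T+\eps^2D^2$ preserves this class. Suppose that the Taylor series of $p(x,d\Phi)$ at $y$ starts with a non-zero term $p_{l+2}$ of degree $l+2$. Then the coefficient of $\eps^l$ in
\[
\big(\eps^{-2}p(x,d\Phi)+\mathcal T+\eps^2D^2\big)b=\eps^kr+O(\eps^{k+1})
\]
equals $p_{l+2}\nu$ modulo $\mathcal P_l\otimes\Lambda^q$, so it is not zero. Thus $l\geq k$, and $r\in\mathcal R_k$.

Now solve $Hv=-r$ and write $v=i\phi\nu+v'$, with $\phi$ homogeneous of degree $k+2$ and $v'\in\mathcal P_k\otimes\Lambda^q$. Add $\phi$ to $\Phi_{k+2}$ and $v'$ to $b_k$. This changes $g$ by $\eps^kvG+O(\eps^{k+1})$, and the new series satisfies $D_\rho^2g=O(\eps^{k+1})$. By induction and \eqref{e-susy} we get a series \eqref{e-ansatz} with $D_\rho g=0$.

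Each monomial $\eps^kZ^\alpha$ in $b$ equals $|\theta|^{-j}(x-y)^\alpha$, where $j=(k-|\alpha|)/2$ is a non-negative integer. Borel's lemma gives a phase $\Phi$, which we extend homogeneously in $\theta$, and a classical symbol $b$ with these Taylor series. The phase is admissible near $x=y$ because $\im\Phi_2>0$. By Lemma \ref{l-tech}, $D_\rho T_\rho^{-1}e_\rho=O(\eps^\infty)$ in $\cS$. So $De_\rho$ is negligible.
\end{proof}

The next theorem applies to any almost harmonic family. This freedom is used in Section \ref{s-emb}.

\begin{thm}\label{t-S}
Let $(e_\rho)$ be an almost harmonic family near $\rho_0\in\Sigma_q$. There is a real classical symbol $c$ of order $n$, supported in a small conic neighbourhood of $\rho_0$ and in $|\theta|\geq1$, such that the symmetric operator
\begin{equation}\label{e-S}
Su=\int c(\sigma)\,(u|e_\sigma)\,e_\sigma\,d\sigma
\end{equation}
has the following properties.
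\begin{enumerate}
\item[(a)] $DS$ is smoothing.
\item[(b)] $Se_\rho-e_\rho$ is negligible for $\rho$ in a conic neighbourhood of $\rho_0$.
\item[(c)] Up to a smooth function, the kernel of $S$ has the form \eqref{e-fio}, and \eqref{e-lead} holds near $\rho_0$.
\end{enumerate}
\end{thm}

\begin{proof}
For any such symbol $c$, the kernel of $S$ has compact support. The operator maps $C^\infty$ to $C_0^\infty$, and by duality $\mathscr D'$ to $\mathscr E'$. Property (a) holds because $De_\sigma$ is negligible.

We prove (b). The substitution $\sigma=\rho_W$ gives $d\sigma=\eps^{2n}dW$. By \eqref{e-far},
\[
T_\rho^{-1}(Se_\rho-e_\rho)=r+O(\eps^\infty),\qquad r:=K_\eps\big(\eps^{2n}c(\rho_W)K_\eps^*g\big)-g .
\]
On the support of $\psi(\eps W)$, the factor $\eps^{2n}c(\rho_W)$ is a smooth function of $(\hat\rho,\eps W,\eps^2)$. By Lemma \ref{l-tech}, $r$ is a regular family. Its coefficients $r_k(\hat\rho)$ depend only on the germs at $\hat\rho$ of the homogeneous terms $c_j$ of $c$. We may therefore construct the formal sum $\sum c_j$ on a fixed open cone. In each argument at a point $\hat\rho$, we realize it by a real symbol supported near the ray through $\hat\rho$.

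Take $c_0(\rho)=(2\pi)^{-n-d}\Delta(\rho)\norm{g_0}^{-2}$. By Lemma \ref{l-model}(b),
\begin{equation}\label{e-res}
c_0(\hat\rho)K_0K_0^*=P_0,
\end{equation}
so $r_0=0$. Suppose that $r=\eps^kr_k+O(\eps^{k+1})$ on the cone, with $k\geq1$. Since $D(Se_\rho-e_\rho)$ is negligible, we have $D_0r_k=0$. The symmetry of $S$ gives
\[
\big((S-I)e_\rho\,\big|\,e_{\rho_W}\big)=\big(e_\rho\,\big|\,(S-I)e_{\rho_W}\big).
\]
Divide by $\eps^k$ and let $\eps\to0$ with $W$ fixed. By \eqref{e-trans} we obtain $(r_k|\tW g_0)=(g_0|\tW r_k)$. Lemma \ref{l-model}(c) shows that $r_k=\beta(\hat\rho)g_0$ with $\beta$ real and smooth.

If $k$ is odd, then $r_k$ is odd and $g_0$ is even, so $\beta=0$. If $k=2l$, we replace $c$ by $c-\beta|\theta|^{-l}c_0$. By \eqref{e-res} this changes $r$ by $-\eps^k\beta g_0+O(\eps^{k+1})$. In both cases we reach $r=O(\eps^{k+1})$. Asymptotic summation and multiplication by a conic cut-off function prove (b).

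For (c), write the kernel as
\[
S(x,z)=\iint e^{i|\theta|F}|\theta|^{m/2}c(y,\theta)\,b(x,y,\theta)\,b(z,y,\theta)^*\,dy\,d\theta,\qquad F=\Phi(x,y,\hat\theta)-\ol{\Phi(z,y,\hat\theta)} .
\]
We have $\im F\geq c'(|x-y|^2+|z-y|^2)$ with $c'>0$. So only a small neighbourhood of $x=y=z$ contributes to the singularity. At $x=y=z$ we have $F=0$, $d_yF=0$ and $\im F''_{yy}>0$. These are the hypotheses of the complex stationary phase formula \cite[Theorem 2.3]{MS}. It states that the integral in $y$ equals $e^{i\varphi(x,z,\theta)}s(x,z,\theta)$ up to a rapidly decreasing error. Here $\varphi/|\theta|$ is the critical value in $y$ of an almost analytic extension of $F$, and $s$ is a classical symbol. The integration lowers the order by $m/2$, so $s$ has order $n$.

For $x=z$ the critical point is $y=x$. Hence $\varphi=0$ and $d_x\varphi=\omega(x,\theta)$ there. For $|\theta|=1$, the Hessian $\varphi''_{xx}$ on the diagonal is the Schur complement $M'$ of $F''_{yy}$ in the Hessian $M$ of $F$ with respect to $(x,y)$, and $\im M>0$. For a real vector $w\neq0$ choose $v=(w,w')$ with $Mv=(M'w,0)$. Then
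\[
\im\langle M'w,w\rangle=\im\langle Mv,\ol v\rangle>0 .
\]
So $\varphi$ is admissible near the diagonal. Finally, for $x=z$ we have $F=2i\im\Phi$, and Laplace's method gives $s_0(x,x,\theta)=c_0\norm{g_0}^2\tau_\xi$. This is \eqref{e-lead}.
\end{proof}

\section{Microlocal spectral theory in arbitrary codimension}\label{s-spec}

We first show that the packets detect all singularities of forms of bounded energy. We then compare $S$ with the true projections and prove Theorem \ref{t-main}.

\begin{thm}\label{t-complete}
Let $u$ be a distributional form, possibly of mixed degree. Assume that $D^ku\in H^{-s_0}_{\rm loc}$ for a fixed $s_0\geq0$ and all $k\geq0$. Then $\WF(u)\subset\Sigma$. If $(e_\rho)$ is an almost harmonic family near $\rho_0\in\Sigma_q$ and $(u|e_\rho)$ is negligible near $\rho_0$, then $\rho_0\notin\WF(u)$.
\end{thm}

\begin{proof}
The first statement follows from the ellipticity of $D$ off $\Sigma$. For the second, let $\chi\in C_0^\infty(U)$ be equal to $1$ near the base point of $\rho_0$, and put $u_k=\chi D^ku$. For $\rho$ near $\rho_0$ all the products $(u_k|e_\rho)$ are negligible.

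For an expression that is linear in $f\in\cS$, the notation $O(\eps^s)$ will mean a bound by $\eps^s$ times a continuous seminorm of $f$. The seminorm may depend on $s$ and $k$. Let $\zeta=(\zeta',0)\in\R^{2n}\times\R^d$ with $|\zeta|\leq1/\eps$, and let $M_\zeta$ be multiplication by $e^{i\langle\zeta,Z\rangle}$. Uniformly in $\zeta$, we have
\begin{align}
(u_k|T_\rho M_\zeta f)&=O(\eps^{-2s_0}),\label{e-start}\\
(u_k|T_\rho D_\rho M_\zeta f)&=\eps\,(u_{k+1}|T_\rho M_\zeta f)+O(\eps^\infty).\label{e-shift}
\end{align}
The second formula holds because $Du_k-u_{k+1}$ is supported away from $y$.

\emph{Step 1. For all $k$ and $s$, $(u_k|T_\rho f)=O(\eps^s)$.} Put $h=c_0(\hat\rho)K_0^*f$. By Lemma \ref{l-model}(a) and \eqref{e-res}, $f=D_0N_0f+K_0h$. Hence
\[
f=D_\rho N_0f+K_\eps h+\eps f',
\]
where the maps $f\mapsto f'$ are equicontinuous on $\cS$. The middle term contributes
\[
|(u_k|T_\rho K_\eps h)|\leq\int|h(W)\psi(\eps W)|\,|(u_k|e_{\rho_W})|\,dW=O(\eps^\infty).
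\]
By \eqref{e-shift} we get
\[
(u_k|T_\rho f)=\eps\,(u_{k+1}|T_\rho N_0f)+\eps\,(u_k|T_\rho f')+O(\eps^\infty).
\]
So the claim for $s$ and all $k$ implies the claim for $s+1$ and all $k$. The induction starts with \eqref{e-start}.

\emph{Step 2. For all $k$ and $s$, $(u_k|T_\rho M_\zeta f)=O(\eps^s)$ uniformly in $\zeta$.} Step 1 settles the case $|\zeta|\leq1$, so let $|\zeta|\geq1$. Put $\gamma_\zeta=\gamma(y,\zeta)$. Since $p(y,\zeta)\geq c'|\zeta|^2$, we have $\gamma_\zeta^{-1}=O(|\zeta|^{-1})$. By \eqref{e-Drho},
\[
M_\zeta^{-1}D_\rho M_\zeta=\gamma_\zeta+R,\qquad R=D_\rho+\gamma(y+\eps Z,\zeta)-\gamma(y,\zeta).
\]
The operators $R$ are equicontinuous on $\cS$ because $\eps|\zeta|\leq1$. For any $l$ we have $f=(\gamma_\zeta+R)f_1+f_2$, where
\[
f_1=\gamma_\zeta^{-1}\sum_{j<l}(-R\gamma_\zeta^{-1})^jf,\qquad f_2=(-R\gamma_\zeta^{-1})^lf .
\]
Thus
\[
(u_k|T_\rho M_\zeta f)=\eps\,(u_{k+1}|T_\rho M_\zeta f_1)+(u_k|T_\rho M_\zeta f_2)+O(\eps^\infty).
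\]
Assume the claim for $s$. Then the first term on the right is $O(\eps^{s+1})$. By Step 1, the second is at most $\eps^{s+1}$ times a seminorm of $M_\zeta f_2$. Let $l$ be the number of derivatives in that seminorm. The growth $|\zeta|^l$ caused by $M_\zeta$ is then compensated by the factor $|\zeta|^{-l}$ in $f_2$. This proves the claim for $s+1$.

Every large covector in a small conic neighbourhood of $\rho_0$ in $T^*X$ can be written as $\omega(\rho)+\zeta/\eps$, with $\rho$ and $\zeta$ as above. Step 2, applied to a bounded family of Gaussians, gives \eqref{e-wf}.
\end{proof}

\begin{thm}\label{t-crit}
Let $P$ be an orthogonal projection whose range is contained in $\Ran\Pi^{(q)}_{\leq\lambda}$ for some $\lambda\geq0$.
\begin{enumerate}
\item[(a)] If $A$ is a cut-off with $\WF'(A)\cap(\Sigma_q\cup\Sigma_{\deg})=\emptyset$, then $PA$ is regularizing.
\item[(b)] Let $\rho_0$, $(e_\rho)$ and $S$ be as in Theorem \ref{t-S}. Then $P\equiv S$ near $\rho_0$ if and only if
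\begin{equation}\label{e-crit}
\norm{(I-P)e_\rho}\ \text{ is negligible for $\rho$ near $\rho_0$}.
\end{equation}
In that case $(P-S)A$ is regularizing for all cut-offs $A$ microsupported near $\rho_0$.
\end{enumerate}
\end{thm}

\begin{proof}
If $u\in\Ran P$, then $D^ku\in L^2$ for all $k$. Moreover $u$ is orthogonal to all packets of degree different from $q$. By Theorems \ref{t-packets} and \ref{t-complete}, $\WF(u)\subset\Sigma_q\cup\Sigma_{\deg}$. In case (a), $A^*P$ therefore maps $L^2$ into $C_0^\infty$. It does so continuously by the closed graph theorem. This proves (a).

In case (b), let $u\in\Ran P$. Since $DS$ is smoothing, all the forms $D^k(u-Su)$ lie in one space $H^{-s_0}_{\rm loc}$. Also $(u-Su|e_\rho)=(u|e_\rho-Se_\rho)$ is negligible on a cone independent of $u$. By Theorem \ref{t-complete}, $\WF(u-Su)$ avoids a fixed conic neighbourhood of $\rho_0$ in $T^*X\setminus0$. As before, it follows that $P(I-S)A$ is regularizing for $A$ microsupported there.

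Assume \eqref{e-crit}. If $\WF'(A)$ is close to $\rho_0$, then
\[
\norm{(I-P)SAu}\leq C\norm u_{-s}\int|c(\sigma)|\,\norm{A^*e_\sigma}_s\,\norm{(I-P)e_\sigma}\,d\sigma .
\]
The integral is finite for every $s$. Indeed, the last factor is negligible near $\WF'(A)$, and $A^*e_\sigma$ is negligible elsewhere. Hence
\[
(P-S)A=P(I-S)A-(I-P)SA
\]
is regularizing. By Lemma \ref{l-int}, $P\equiv S$ near $\rho_0$.

Conversely, let $P\equiv S$ near $\rho_0$. Inserting a cut-off that is microlocally the identity near $\rho_0$, we see that $((P-S)e_\rho|e_\rho)$ is negligible. Then so is
\[
\norm{(I-P)e_\rho}^2=(e_\rho-Se_\rho|e_\rho)-((P-S)e_\rho|e_\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Put $P=\Pi^{(q)}_{\leq\lambda}$.

\emph{Sufficiency in} (i). Let $\rho_0\in\Sigma_q$. Take the family of Theorem \ref{t-packets} and the operator $S$ of Theorem \ref{t-S}. They are constructed from local data and do not involve $\lambda$. By the spectral theorem,
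\[
\norm{(I-P)e_\rho}\leq\lambda^{-1/2}\norm{De_\rho},
\]
which is negligible. So $P\equiv S$ near $\rho_0$ by Theorem \ref{t-crit}.

\emph{Proof of} (ii). By Lemma \ref{l-int} and the symmetry of the hypotheses, it is enough to show that the two operators are regularizing. Using a microlocal partition of unity, we may assume that $\WF'(A)$ is small. By Theorem \ref{t-crit}, $(P-S)A$ is then regularizing, where $S$ is either $0$ or an operator \eqref{e-S} independent of $\lambda$. This gives the first assertion. Under the hypothesis of the second, one of the families $A^*e_\sigma$, $A'e_\sigma$ is negligible near each point of the support of $c$. So $A'SA$ is smoothing, and $A'PA$ is regularizing.

\emph{Necessity in} (i). The following argument is valid for $\lambda=0$ as well. Suppose that $P\equiv S$ near $\rho_0=(x_0,\theta_0)\in\Sigma$, where $|\theta_0|=1$ and $S$ is as in Definition \ref{d-type}. Choose $v\in\Lambda^q$ with $s_0(x_0,x_0,\theta_0)v\neq0$. Consider the packets with phase $\varphi$ and amplitude $|\theta|^{-n}sv$, cut off near $x=y$. Let $\rho=(x_0,\theta_0/\eps^2)$, $f\in C_0^\infty(\R^m)$ and $h\in C_0^\infty(\R^m,\Lambda)$. The substitution $(y,\theta)=\rho_W$ in \eqref{e-fio}, together with \eqref{e-far}, gives
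\[
(PT_\rho(fv)|T_\rho h)=\int f(Y)\,|\theta_0+\eps\Theta|^{n-m/4}\,(E_\eps(W)|h)\,dW+O(\eps^\infty).
\]
By Lemma \ref{l-tech},
\begin{equation}\label{e-limit}
\lim_{\eps\to0}(PT_\rho(fv)|T_\rho h)=\int f(Y)\,(\tW g_0|h)\,dW .
\end{equation}
The right side is not zero for suitable $f$ and $h$. Indeed, the integral in $\Theta$ is continuous in $Y$, and for $Y=0$ we have
\[
\int\tW g_0\,d\Theta=(2\pi)^dg_0(Z)\prod_\alpha\delta(\langle\omega_\alpha(x_0),Z\rangle)\neq0 .
\]

Fix such an $f$ and put $u_\eps=PT_\rho(fv)$. Both $\norm{u_\eps}$ and $\norm{Du_\eps}$ are bounded. By \eqref{e-limit}, $T_\rho^{-1}(1_Uu_\eps)$ converges weakly to some $F\neq0$ in $L^2(\R^m,\Lambda^q)$. For every test form $h$,
\[
(F|D_0h)=\lim_{\eps\to0}\eps\,(Du_\eps|T_\rho h)=0 .
\]
Let $F_J$, $|J|=q$, be a non-zero component of $F$. Put $C_j=B_j$ for $j\notin J$ and $C_j=B_j^*$ for $j\in J$. By \eqref{e-model}, $\sum C_j^*C_jF_J=0$. An operator with a real quadratic Weyl symbol is essentially self-adjoint on the Schwartz space. So there are Schwartz functions $F_l$ with $F_l\to F_J$ and $C_jF_l\to0$ in $L^2$ for all $j$. We have
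\[
\norm{C_j^*F_l}^2=\norm{C_jF_l}^2+\kappa_j\norm{F_l}^2,
\]
where $\kappa_j=\mu_j$ for $j\notin J$ and $\kappa_j=-\mu_j$ for $j\in J$. Thus $\kappa_j\geq0$.

If $\kappa_j=0$, then $(B_j-B_j^*)F_J=0$. This operator is the sum of a non-zero real constant vector field and a purely imaginary function. So $|F_J|$ would be constant along a family of parallel lines, which is impossible for a non-zero $L^2$ function. Hence all $\kappa_j$ are positive, and $\rho_0\in\Sigma_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-compact}]
Take $A=A'=I$ in Theorem \ref{t-main}(ii). The spectral projection of any interval $(\lambda',\lambda]$ with $\lambda'>0$ is smoothing, so it has finite rank. This gives the first statement.

If $d\geq2$, the signature is constant on each fiber of $\Sigma$, and $\mathcal L_{-\xi}=-\mathcal L_\xi$. Hence $\Sigma=\Sigma_{n/2}$. By Theorem \ref{t-main}(ii), the projections $\Pi^{(n/2\pm1)}_{\leq1}$ have finite rank. The operator $D$ maps the range of $\Pi^{(n/2)}_{\leq1}-\Pi^{(n/2)}$ injectively into the sum of their ranges. So this range is finite dimensional, and $\Pi^{(n/2)}=\Pi^{(n/2)}_{\leq\lambda}$ for small $\lambda>0$.
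\end{proof}

\section{A criterion for Szeg\H{o} kernel asymptotic expansions}\label{s-zero}

We now apply Theorem \ref{t-crit} to $P=\Pi^{(q)}$.

\begin{proof}[Proof of Theorem \ref{t-zero}]
Assume (b). Let $\rho_0\in\Gamma$, and let $(e_\rho)$ be an almost harmonic family near $\rho_0$, supported in a compact set $K$. Choose a cut-off $A$ that is microlocally the identity near $\rho_0$ and satisfies $\WF'(A)\cap\Sigma\subset\Gamma$. For $s>0$ let $\mathcal F_s$ be the space of $(0,q)$-forms $u\in H^{-s}$, supported in $K$, for which $Du$ and $u-Au$ are smooth. It is a Fr\'echet space for the seminorms $\norm u_{-s}$, $\norm{Du}_k$ and $\norm{u-Au}_k$.

Each $u\in\mathcal F_s$ has $\WF(u)\subset\Gamma$. So there is a unique $v\in\Dom D$ with $v\perp\Ker D$ and $Dv=Du$. Since $D$ is closed, the map $u\mapsto v$ from $\mathcal F_s$ to $L^2$ has closed graph. It is therefore continuous. For smooth $u$ we have $v=(I-\Pi^{(q)})u$. Hence, for some $k$ and $C$ depending on $s$,
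\[
\norm{(I-\Pi^{(q)})e_\rho}\leq C\big(\norm{e_\rho}_{-s}+\norm{De_\rho}_k+\norm{e_\rho-Ae_\rho}_k\big)=O(|\theta|^{-s})
\]
on a conic neighbourhood of $\rho_0$ independent of $s$. By Theorem \ref{t-crit}, $\Pi^{(q)}\equiv S\equiv\Pi^{(q)}_{\leq1}$ near $\rho_0$.

Assume (a), and let $u$ be as in (b). Put $P=\Pi^{(q)}_{\leq1}-\Pi^{(q)}$. If $A^*PA$ is smoothing, then $PA$ is regularizing, because $P$ is an orthogonal projection. A microlocal partition of unity therefore gives a cut-off $A$ such that $PA$ is regularizing and $u-Au\in C_0^\infty$. Since $D$ is self-adjoint, it suffices to prove that
\begin{equation}\label{e-dual}
|(Du|w)|\leq C\norm{Dw},\qquad w\in\Dom D .
\end{equation}
Write $w=w_1+w_2$, where $w_1$ is the spectral part of $w$ of energy at most $1$. Then $\norm{w_2}\leq\norm{Dw}$. Only the components of $w_1$ of degrees $q\pm1$ pair with $Du$. By Theorem \ref{t-complete} their wave front sets avoid $\Sigma_q$, which contains $\WF(u)$. So we may integrate by parts and get $(Du|w_1)=(u|w')$, where $w'$ is the component of degree $q$ of $Dw_1$. Now $w'=Pw'$ and $\norm{w'}\leq\norm{Dw}$. Thus
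\[
|(u|w')|\leq|(u|A^*Pw')|+|(u-Au|w')|\leq C\norm{Dw},
\]
which proves \eqref{e-dual}.
\end{proof}

\begin{rem}\label{r-closed}
Let $Q$ be a properly supported classical pseudodifferential operator of order $0$, bounded on $L^2$ and elliptic at $\rho_0\in\Sigma_q$. Assume the local closed range estimate of \cite{HM},
\[
\norm{Q(I-\Pi^{(q)})u}^2\leq C\big((\Box_b^{(q)})^ku\,\big|\,u\big),
\]
for some $k\geq1$ and all test forms $u$ supported near the base point of $\rho_0$. A microlocal parametrix gives forms $e'_\rho$, bounded in $L^2$, such that $e_\rho-Q^*e'_\rho$ is negligible. Then
\[
\norm{(I-\Pi^{(q)})e_\rho}^2=(Q(I-\Pi^{(q)})e_\rho|e'_\rho)+O(\eps^\infty)=O(\eps^\infty).
\]
So the conditions of Theorem \ref{t-zero} hold near $\rho_0$. The further hypothesis $Q\Pi^{(q)}=\Pi^{(q)}Q$ of \cite[Theorem 1.9]{HM} is not needed for this conclusion.
\end{rem}

\section{Szeg\H{o} projections on compact CR submanifolds of $\C^N$}\label{s-emb}

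Near a peak covector we can build the packets from global CR functions. Condition \eqref{e-crit} then holds automatically.

\begin{proof}[Proof of Theorem \ref{t-peak}]
Let $f$ satisfy \eqref{e-peak} at $x$. The function $\im f$ has a non-degenerate minimum at $x$. So $\xi=df(x)$ is real, and it annihilates $HX$ because $f$ is CR. For a section $L$ of $T^{1,0}X$ with $L(x)\neq0$,
\[
i\langle\xi,[L,\ol L]\rangle=-i\,\ol LLf(x)=2\,\ol LL(\im f)(x)>0 .
\]
Hence $\xi\in\Sigma_0$. Positive linear combinations preserve \eqref{e-peak}, so the fibers of $\Sigma_{\rm pk}$ are convex cones.

Multiplying $f$ by a positive constant, we may assume that $\xi=\omega(\rho_0)$ with $|\theta_0|=1$. At each $y\in X$ the forms $dz_1,\dots,dz_N$ span the annihilator of $T^{0,1}_yX$, and this space contains $\omega(\hat\rho)-df(y)$. So there are smooth functions $\alpha_j(\hat\rho)$, vanishing at $\rho_0$, such that the CR function
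\[
f_{\hat\rho}(z)=f(z)-f(y)+\sum_j\alpha_j(\hat\rho)\,(z_j-z_j(y))
\]
satisfies $df_{\hat\rho}(y)=\omega(\hat\rho)$. The function $\im f_{\hat\rho}$ vanishes to second order at $y$ and is close to $\im f$ in $C^2(X)$. Since $X$ is compact, we get $\im f_{\hat\rho}(z)\geq c'|z-y|^2$ on $X$, with $c'>0$, for all $\hat\rho$ near $\rho_0$. Thus $\Sigma_{\rm pk}$ is open in $\Sigma$, and its projection is open in $X$.

The phase $\Phi(z,y,\theta)=|\theta|f_{\hat\rho}(z)$ is admissible. Let $e_\rho$ be the product of the global CR function $|\theta|^{m/4}e^{i\Phi}$ and a smooth function that is supported near $z=y$ and equal to $1$ close to $z=y$. Then $e_\rho$ differs from a CR function by a term that is exponentially small in $C^\infty(X)$. So $(e_\rho)$ is almost harmonic, and \eqref{e-crit} holds for both $P=\Pi^{(0)}$ and $P=\Pi^{(0)}_{\leq1}$. By Theorem \ref{t-crit}, $\Pi^{(0)}\equiv S\equiv\Pi^{(0)}_{\leq1}$ near $\xi$.

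It remains to identify the closure of the projection of $\Sigma_{\rm pk}$. The argument is of the kind used in \cite{Ba} to locate Shilov boundaries. If \eqref{e-peak} holds, then $|e^{if}|$ attains its maximum only at $x$. So $x$ lies in the Shilov boundary.

Conversely, let $V\subset X$ be an open set that meets the Shilov boundary. There is a smooth CR function $h$ with $\sup_{X\setminus V}|h|<\max_X|h|$. After multiplying $h$ by a constant, we have $\sup_{X\setminus V}\re h<\max_X\re h$. Put $h_a=h+\sum a_jz_j$ for $a\in\C^N$. By Sard's theorem, $\re h_a$ is a Morse function on $X$ for almost every $a$. The convex function $a\mapsto\max_X\re h_a$ is differentiable almost everywhere, and at such $a$ the maximum is attained at a single point. So for some small $a$ the function $\re h_a$ has a unique maximum point $x$, which is non-degenerate and lies in $V$. Then $f=i(h_a(x)-h_a)$ satisfies \eqref{e-peak}. Since the Shilov boundary is not empty, neither is $\Sigma_{\rm pk}$.
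\end{proof}

\begin{proof}[Proof of Theorem \ref{t-star}]
The hull $\widehat X$ is also the polynomial hull of $\ol\Omega$. For $0<r<1$, all small translates of $r\ol\Omega$ lie in $\ol\Omega$. So all small translates of $r\widehat X$ lie in $\widehat X$, that is,
\begin{equation}\label{e-hull}
r\widehat X\subset\operatorname{int}\widehat X,\qquad 0<r<1 .
\end{equation}

We use two classical facts. First, since $X$ is connected, every $L^2$ CR function $u$ is the boundary value of a function in the Hardy space $H^2(\Omega)$; see \cite[\S7]{Ky}. In particular $\sup_{r\ol\Omega}|u|\leq C_r\norm u$. Moreover $u(r\,\cdot)\to u$ in $L^2(X)$ as $r\to1$, since radial approach is non-tangential. Second, on a star-shaped domain every holomorphic function is a locally uniform limit of polynomials \cite{EK}. Together these facts show that the polynomials are dense in $\Ran\Pi^{(0)}$.

Let $x\in X\setminus X_*$. A ball $\mathbb B$ around $x$ is contained in $r\widehat X$ for some $r<1$, and $r\widehat X$ is the hull of $r\ol\Omega$. For polynomials we get
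\[
\sup_{\mathbb B}|u|\leq\sup_{r\ol\Omega}|u|\leq C_r\norm u .
\]
Hence $\chi\Pi^{(0)}$ maps $L^2$ continuously into $C^\infty$ for every $\chi\in C_0^\infty(X\setminus X_*)$. By Lemma \ref{l-int}, $\Pi^{(0)}$ is smoothing on $X\setminus X_*$.

Now let $\xi\in\Sigma_0\cap T_x^*X$. If $\xi\in\Sigma_{\rm pk}$, then $\Pi^{(0)}$ is of Szeg\H{o} type at $\xi$ by Theorem \ref{t-peak}. If $\Pi^{(0)}$ is of Szeg\H{o} type at $\xi$, it is so at all nearby points of $\Sigma$. By \eqref{e-limit} it is then not smoothing near any point close to $x$. So $x$ is an interior point of $X_*$.

Finally, let $x$ be an interior point of $X_*$. By \eqref{e-hull}, $tx'\notin\widehat X$ for $x'\in X_*$ and $t>1$. Hence $\widehat X$ and $\ol\Omega$ coincide near $x$. The Levi form at $x$ is definite. If $\Omega$ were strictly pseudoconcave at $x$, small analytic discs with boundaries in $\Omega$ would cover a neighbourhood of $x$, and $x$ would be interior to $\widehat X$. So $\Omega$ is strictly pseudoconvex at $x$.

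The Levi polynomial gives a holomorphic polynomial $g$ and a ball $\mathbb B$ centered at $x$ such that $g(x)=0$ and $\re g\geq c|z-x|^2$ on $\widehat X\cap\ol{\mathbb B}$. Let $\mathbb B'$ be the closed concentric ball of half the radius. The polynomially convex set $\widehat X$ has a Stein neighbourhood $\Omega'$ such that $g\neq0$ on $\Omega'\cap(\mathbb B\setminus\mathbb B')$. We solve the first Cousin problem on $\Omega'$, as in the standard construction of peak functions. This gives a meromorphic function $h$ that is holomorphic on $\Omega'\setminus\mathbb B'$ and such that $h-1/g$ is holomorphic on $\Omega'\cap\mathbb B$.

After adding a constant to $h$, we have $\re h>0$ on $X\setminus\{x\}$ and $\re(h-1/g)\geq0$ near $x$. Since $gh=1$ at $x$, the function $f=i/h$ is holomorphic near $X$ and vanishes at $x$. Its imaginary part is positive on $X\setminus\{x\}$. Near $x$ on $X$ we have
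\[
\im f=\frac{\re h}{|h|^2}\geq\frac{\re g}{|gh|^2}\geq c'|z-x|^2 .
\]
So $df(x)\in\Sigma_{\rm pk}$. The fiber of $\Sigma_0$ over $x$ is a single ray, hence $\xi\in\Sigma_{\rm pk}$.
\end{proof}

\section{Proof of Lemma \ref{l-tech}}\label{s-tech}

A classical symbol of order $0$ is a smooth function of $(x,y,\hat\theta,1/|\theta|)$ up to $1/|\theta|=0$. The frequency variable of $\rho_W$ is $\eps^{-2}(\hat\theta+\eps\Theta)$. Hence
\begin{equation}\label{e-E}
E_\eps(W)(Z)=e^{i\Psi}a(\hat\rho,\eps Z,\eps W,\eps^2),\qquad \Psi=\eps^{-2}F(\hat\rho,\eps Z,\eps W).
\end{equation}
Here $a(\hat\rho,z,w,\cdot)$ is smooth and compactly supported in $(z,w)$. With $w=(w_1,w_2)\in\R^m\times\R^d$, the function $F$ is
\[
F(\hat\rho,z,w)=\Phi(y+z,\hat\rho+w)-\langle\omega(\hat\rho),z-w_1\rangle .
\]
Since $\Phi$ is admissible,
\[
F=\langle\omega'(\hat\rho)w,z-w_1\rangle+\Phi_2(z-w_1)+O(|(z,w)|^3).
\]
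So \eqref{e-E} is smooth across $\eps=0$. It is invariant under $(\eps,Z,W)\mapsto(-\eps,-Z,-W)$, and it equals $\tW g_0(Z)$ at $\eps=0$. On the support of the amplitude we have
\begin{equation}\label{e-Psi}
\im\Psi\geq c|Z-Y|^2,\qquad \partial_{Z''}\Psi=\Theta+M(\hat\rho,\eps Z,\eps W)(Z-Y),
\end{equation}
with a smooth matrix $M$. The second identity follows from $\partial_{x''}\Phi(y,y,\theta)=\theta$.

By Taylor's formula, $\Psi$ is a quadratic form in $(Z,W)$ whose coefficients are smooth functions of $(\hat\rho,\eps Z,\eps W)$. So every derivative of \eqref{e-E} with respect to $(\eps,\hat\rho,Z,W)$, multiplied by any monomial in $(Z,W)$, is a finite sum of terms
\begin{equation}\label{e-term}
e^{i\Psi}Z^\alpha W^\beta\,\tilde a(\eps,\hat\rho,\eps Z,\eps W),
\end{equation}
where $\tilde a$ is smooth and has the same support properties as $a$.

Integrate \eqref{e-term} in $W$ against $h\in\cS(\R^{m+d})$, and write $Z=(Z-Y)+Y$. The first relation in \eqref{e-Psi} bounds the result by a seminorm of $h$, uniformly in $Z$ and $\eps$.

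Next integrate \eqref{e-term} in $Z$ against $f\in\cS$. By the second relation in \eqref{e-Psi},
\[
\Theta\,e^{i\Psi}=\big(-i\partial_{Z''}-M(Z-Y)\big)e^{i\Psi}.
\]
Integration by parts removes the factors $\Theta$ one at a time. It produces only derivatives of $f$, polynomial factors in $Z$ and $Y$, and new functions $\tilde a$. Writing $Y=Z-(Z-Y)$, we bound the result by a seminorm of $f$, uniformly in $W$ and $\eps$.

Thus all derivatives of $K_\eps$ and $K_\eps^*$ with respect to $(\eps,\hat\rho)$ are equicontinuous between the Schwartz spaces. This proves the smooth dependence. The invariance of \eqref{e-E} shows that both operators preserve regular families. Finally, setting $W=0$ in \eqref{e-E}--\eqref{e-term} gives the statement about $g=E_\eps(0)$. \qed

\begin{thebibliography}{99}

\bibitem{Ba} R. F. Basener, \emph{Peak points, barriers and pseudoconvex boundary points}, Proc. Amer. Math. Soc. \textbf{65} (1977), 89--92.

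\bibitem{Be} R. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. \textbf{131} (2009), 1485--1524.

\bibitem{BeS} R. Berman and J. Sj\"ostrand, \emph{Asymptotics for Bergman--Hodge kernels for high powers of complex line bundles}, Ann. Fac. Sci. Toulouse Math. \textbf{16} (2007), 719--771.

\bibitem{B74} L. Boutet de Monvel, \emph{Hypoelliptic operators with double characteristics and related pseudo-differential operators}, Comm. Pure Appl. Math. \textbf{27} (1974), 585--639.

\bibitem{BG} L. Boutet de Monvel and V. Guillemin, \emph{The spectral theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton Univ. Press, 1981.

\bibitem{BS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque \textbf{34--35} (1976), 123--164.

\bibitem{CF} A. C\'ordoba and C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations \textbf{3} (1978), 979--1005.

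\bibitem{EK} A. El Kasimi, \emph{Approximation polyn\^omiale dans les domaines \'etoil\'es de $\C^n$}, Complex Variables Theory Appl. \textbf{9} (1988), 179--182.

\bibitem{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Studies 122, Princeton Univ. Press, 1989.

\bibitem{FHH} K. Fritsch, H. Herrmann and C.-Y. Hsiao, \emph{$G$-equivariant embedding theorems for CR manifolds of high codimension}, arXiv:1810.09629.

\bibitem{GH} M. Gilliam and J. Halfpap, \emph{The Szeg\H{o} kernel for certain non-pseudoconvex domains in $\C^2$}, arXiv:1107.1687.

\bibitem{H10} C.-Y. Hsiao, \emph{Projections in several complex variables}, M\'em. Soc. Math. Fr. \textbf{123} (2010).

\bibitem{H18} C.-Y. Hsiao, \emph{Szeg\H{o} kernel asymptotics for high power of CR line bundles and Kodaira embedding theorems on CR manifolds}, Mem. Amer. Math. Soc. \textbf{254} (2018); arXiv:1401.6647.

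\bibitem{HM} C.-Y. Hsiao and G. Marinescu, \emph{On the singularities of the Szeg\H{o} projections on lower energy forms}, J. Differential Geom. \textbf{107} (2017), 83--155; arXiv:1407.6305.

\bibitem{HS} C.-Y. Hsiao and N. Savale, \emph{Bergman--Szeg\H{o} kernel asymptotics in weakly pseudoconvex finite type cases}, arXiv:2009.07159.

\bibitem{HY} C.-Y. Hsiao and C. J. Yang, \emph{Semi-classical Szeg\H{o} kernel asymptotics on CR manifolds of high codimension}, arXiv:2610.25255.

\bibitem{Ky} A. M. Kytmanov, \emph{The Bochner--Martinelli integral and its applications}, Birkh\"auser, 1995.

\bibitem{MS} A. Melin and J. Sj\"ostrand, \emph{Fourier integral operators with complex-valued phase functions}, Lecture Notes in Math. 459, Springer, 1975, 120--223.

\bibitem{Sj} J. Sj\"ostrand, \emph{Parametrices for pseudodifferential operators with multiple characteristics}, Ark. Mat. \textbf{12} (1974), 85--130.

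\end{thebibliography}

\end{document}
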